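# Robustness to Heterogeneity at No Cost in Efficiency with Many Weak Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks how much precision must be given up to make many-instrument inference robust to heterogeneous treatment effects. In judge designs with a binary treatment and a weak first stage, the answer is none. I derive the power bound for all tests that are valid under constant effects, without imposing normality, invariance or smoothness. The bound is attained by instrumenting with the posterior mean of a judge's leniency given the treatments *and outcomes* of the judge's other cases. The same instrument always identifies a convex average of treatment effects. A feasible version is valid under arbitrary heterogeneity and arbitrarily weak instruments, and attains the bound under a regularity condition. The gain over the jackknife can be arbitrarily large. With a three-valued treatment, robustness can instead cost at least three eighths of the sample.

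## 1. Introduction

Researchers with many instruments are usually offered a choice. Limited information maximum likelihood (LIML) has optimality properties under constant treatment effects, but under heterogeneity its estimand can lie outside the convex hull of the local average treatment effects (LATEs) (Kolesár, 2013). The jackknife IV estimator (JIVE) of Angrist, Imbens and Krueger (1999) keeps a causal interpretation but can be less precise. Jackknife methods are therefore the recommended choice for judge designs (Goldsmith-Pinkham, Hull and Kolesár, 2025).

Yap (2024) shows how to do inference on the JIVE estimand with many weak instruments and heterogeneity. His score test is optimal among unbiased tests that depend on three quadratic statistics, on a parameter space that excludes constant effects. This leaves two questions. What is the best that any procedure can do? How much of it is lost by insisting on robustness?

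This paper answers both for judge designs with a binary treatment. With $n$ cases, structural error variance $\sigma^2$ and constant effects, the efficiency bound is $\sigma^2/\Lambda$, where

$$\Lambda=n\operatorname{Var}\big(E[X_i\mid \text{all data on the other cases of } i\text{'s judge}]\big).$$

It is attained by a procedure that remains valid under unrestricted heterogeneity.

The reason is a sign property. Under monotonicity, a treated case is evidence of a lenient judge and an untreated case is evidence of a strict one. The outcome of the case changes the strength of this evidence, but never its direction. An instrument that weighs the evidence correctly therefore ranks judges correctly on average. LIML also uses outcomes, but it does so linearly and can reverse the ranking.

Section 2 describes the setting and the problem with each conventional estimator. Section 3 gives a class of instruments with a causal interpretation and a test that is valid at any instrument strength. Section 4 proves the bound, attains it, and shows that the conclusion fails for a three-valued treatment. Proofs are in the Appendix.

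This paper contributes to three strands of literature. First, it adds to the work on efficiency with many instruments. Hahn (2002), Chamberlain and Imbens (2004), Chioda and Jansson (2009), and Anderson, Kunitomo and Matsushita (2010) study Gaussian models or restricted classes of estimators. Kolesár (2018) improves on LIML under non-normality by minimum distance. Van der Laan, Kallus and Bibaut (2025) develop efficiency theory for nonparametric IV with many instrument values, maintaining a structural moment restriction. To my knowledge, none of this work shows that efficiency can be combined with convex LATE weights.

Second, it adds to the work on inference under heterogeneity (Evdokimov and Kolesár, 2018; Yap, 2024; Kolesár, Min, Wang and Zhang, 2026; and, for few instruments, Vestre, 2026, and Ding and Yap, 2026). These papers fix the two-stage least squares or JIVE estimand. I choose among convex averages, which all coincide when effects are constant.

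Third, it draws on the structure of the LATE model. The weighting formula below is that of Imbens and Angrist (1994) and Heckman and Vytlacil (2005). The monotonicity of densities behind the sign property is the testable implication studied by Balke and Pearl (1997) and Kitagawa (2015). Hull and Kolesár (2026) relate empirical Bayes methods to jackknife IV.

## 2. Challenges in Conventional Practice

### 2.1 Setting

There are $K$ judges with $c\ge2$ cases each. Let $m=c-1$ and $n=Kc$. The *record* of a case is $O=(X,Y,W)$. Here $X\in\{0,1\}$ is the treatment, $Y$ is the outcome, and $W$ is any vector of further variables, which may be affected by treatment. Judges have i.i.d. types $\theta$. Given its judge's type, each record is drawn independently from $P_\theta$. All distributions may vary with $n$, limits are taken as $K\to\infty$, and $C$ denotes constants that do not depend on $n$.

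I consider two models.

**Model C (constant effects).** For some $\beta$, $E[Y-\beta X\mid\theta]$ does not depend on $\theta$. This is the linear IV model with judge indicators as instruments and unrestricted heteroskedasticity.

**Model H (heterogeneous effects).** The type is a leniency $\lambda\sim G$ on $[0,1]$. Each case draws $v\sim U[0,1]$ and potential records $O(x)=(x,Y(x),W(x))$, $x=0,1$, independently of $\lambda$. Then $X=1\{v\le\lambda\}$ and $O=O(X)$. The marginal treatment effect $f(u)=E[Y(1)-Y(0)\mid v=u]$ is unrestricted.

A design in Model H also belongs to Model C when all its LATEs are equal.

**Assumption 1.** (a) $c/K\to0$. (b) Outcomes and potential outcomes are bounded by $C$, and the smallest eigenvalue of $\operatorname{Var}((Y,X)'\mid\theta)$ is at least $1/C$.

A test is *valid* in a model if its limiting rejection probability is at most $\alpha$ along every sequence of null designs in that model satisfying Assumption 1.

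A *leniency measure* is a bounded symmetric function $h$ of $m$ records. Write $h_{ki}$ for its value at the records of judge $k$ other than case $i$, and drop $k$ for a generic judge. Let $\hat\beta_h$ be the IV estimator with instrument $h_{ki}$ and an intercept. Its estimand $\beta_h$ solves

$$\operatorname{Cov}(Y_i-\beta_hX_i,\,h_i)=0 .$$

In Model C, $\beta$ solves this equation for every $h$. The strength of $h$ is

$$\Lambda(h)=n\operatorname{Cov}(X_i,h_i)^2/\operatorname{Var}(h_i).$$

### 2.2 Issue with LIML

Informally, with many weak instruments LIML acts like the measure $\sum_{l\ne i}\{X_l-\rho(Y_l-\beta X_l)\}$, where $\rho$ removes the correlation between the first-stage and structural errors. This reduces noise. But under heterogeneity, treating a group of compliers can change their outcomes enough to lower the measure. That group then receives a negative weight.

### 2.3 Issue with the Jackknife

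JIVE uses $\sum_{l\neq i}X_l$, which discards information.

**Example 1.** Let $c$ be fixed and let $\lambda=\frac12\pm s$ with equal probability, where $s\to0$. Treatment has no effect. The outcome has law $F_{\rm c}$ for compliers, who have $|v-\frac12|<s$, and a nondegenerate law $F_{\rm o}$ for everyone else. Suppose $\ell=dF_{\rm c}/dF_{\rm o}$ is bounded, and put $1+\chi^2=\int\ell^2dF_{\rm o}$.

The measure $h_i=\sum_{l\ne i}(2X_l-1)\ell(Y_l)$ has $\operatorname{Cov}(X_i,h_i)=2ms^2(1+\chi^2)$ and $\operatorname{Var}(h_i)\to m(1+\chi^2)$. Hence

$$\Lambda(h)\sim4nms^4(1+\chi^2),$$

against $4nms^4$ for JIVE. If a binary outcome has mean $0.6$ for compliers and $0.2$ for others, strength doubles. The ratio is unbounded over $(F_{\rm c},F_{\rm o})$. The linear adjustment of LIML does not help here, because $\rho\to0$.

## 3. Valid Inference

### 3.1 Monotone Leniency Measures

Call $h$ *monotone* if replacing any untreated record by any treated record never lowers it. The measure in Example 1 is monotone. In Model H, define

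$$h_i^*=E[X_i\mid O_{-i}]=E[\lambda\mid O_{-i}],\qquad \Lambda=n\operatorname{Var}(h_i^*),$$

where $O_{-i}$ collects the judge's other records. By the Cauchy–Schwarz inequality, $\Lambda=\Lambda(h^*)=\max_h\Lambda(h)$.

**Theorem 1.** *In Model H:*

*(a) If $h$ is monotone, then $w_h(u)=\operatorname{Cov}(1\{u\le\lambda\},h_i)\ge0$ for all $u$, and*

$$\operatorname{Cov}(Y_i,h_i)=\int_0^1 f(u)w_h(u)\,du,\qquad \operatorname{Cov}(X_i,h_i)=\int_0^1 w_h(u)\,du .$$

*(b) $h^*$ has a monotone version.*

So $\beta_h$ is a convex average of $f$. If $\int w_h=0$, every number solves the equation for $\beta_h$, and the coverage statements below hold for any choice. Monotonicity is a property of the function $h$ alone. A posterior mean computed from a wrong specification of Model H therefore still gives convex weights in the true design.

### 3.2 The Test

With bars denoting sample means, let

$$\hat T_k(b)=\sum_{i=1}^c\{Y_{ki}-\bar Y-b(X_{ki}-\bar X)\}(h_{ki}-\bar h),\qquad \mathrm{LM}_h(b)=\frac{\sum_k\hat T_k(b)}{\{\sum_k\hat T_k(b)^2\}^{1/2}} .$$

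The confidence set $\{b:|\mathrm{LM}_h(b)|\le z_{1-\alpha/2}\}$ solves a quadratic inequality. Let $T(b)$ be $\hat T_k(b)$ with population means in place of sample means, and define

$$\Omega(b)=E[T(b)^2],\qquad \mathrm{se}(h)=\frac{\{\Omega(\beta_h)/K\}^{1/2}}{c\,|\operatorname{Cov}(X_i,h_i)|},\qquad \kappa(h)=\frac{c\,(\sup h-\inf h)^2}{K\operatorname{Var}(h_i)} .$$

**Theorem 2.** *Let Assumption 1 hold, and let $h$ be a nonrandom sequence with $\kappa(h)\to0$.*

*(a) $\mathrm{LM}_h(\beta_h)\to_d N(0,1)$.*

*(b) Suppose also that $\operatorname{Cov}(X_i,h_i)>0$ and $\Lambda(h)/c\to\infty$. Then $(\hat\beta_h-\beta_h)/\mathrm{se}(h)\to_dN(0,1)$, and $\mathrm{LM}_h(\beta_h+\tau\,\mathrm{se}(h))\to_dN(-\tau,1)$ for each $\tau$. With probability tending to one, the confidence set is an interval with endpoints $\hat\beta_h\pm z_{1-\alpha/2}\,\mathrm{se}(h)(1+o_p(1))$.*

Part (a) places no condition on instrument strength or heterogeneity.

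## 4. Power Properties

### 4.1 The Efficiency Bound

In Model H, let $s^2=\operatorname{Var}(\lambda)$. Let $[\lambda_-,\lambda_+]$ be the smallest interval containing the support of $G$, and let $\delta=\lambda_+-\lambda_-$.

**Assumption 2.** $0<\delta\le Cs$ and $\delta\log c\to0$.

This says that the first stage is weak and that no judge is an extreme outlier. The concentration parameter $\mu^2$ is of order $ns^2$. When $c$ grows, the assumption allows $\mu^2/K$ to vanish, stay constant or diverge. It does not restrict how compliers differ from other cases.

**Theorem 3.** *Consider designs that belong to both models and satisfy Assumptions 1 and 2. Let $\sigma^2=\operatorname{Var}(Y-\beta X)$.*

*(a) Suppose $\Lambda/c\to\infty$, and let $\beta_0=\beta+\tau\sigma/\sqrt\Lambda$ with $\tau\neq0$. Every test of the value $\beta_0$ that is valid in Model C has limiting power at most $\Phi(|\tau|-z_{1-\alpha})$.*

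*(b) Suppose $\Lambda/c\to\infty$. Then $\kappa(h^*)\to0$ and $\mathrm{se}(h^*)\sim\sigma/\sqrt\Lambda$. Hence the one-sided tests based on $\mathrm{LM}_{h^*}$ attain the bound in (a).*

*(c) Suppose $\Lambda$ is bounded. Then there is a contiguous sequence of designs in Model C whose effect stays a fixed distance from $\beta$. No estimator is consistent along both sequences.*

The competitors in (a) need only be valid under constant effects. They include jackknife Anderson–Rubin tests and any valid test built on LIML. Applying (a) at level $\alpha/2$ shows that each endpoint of the interval is as accurate as any valid one-sided bound. When $c$ is bounded, (b) and (c) show that $\Lambda\to\infty$ is the exact threshold for consistency.

**Remark 1.** The least favorable design in (a) belongs to Model C. It also belongs to Model H under an overlap condition on compliers, given at the end of Appendix A.3. In that case the bound applies even to tests that assume both constant effects and monotonicity.

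**Remark 2.** For bounded $c$, Lemma 2 gives $Ks^4/C\le\Lambda\le CKs^3$. The lower end corresponds to the condition $\mu^2/\sqrt K\to\infty$ of Mikusheva and Sun (2022), whose necessity they prove over a class containing Gaussian designs. The upper end is also attained. If $F_{\rm c}$ and $F_{\rm o}$ in Example 1 are mutually singular, one complier reveals the judge's type, so

$$\Lambda=ns^2\{1-(1-2s)^m\}\sim2nms^3 .$$

Then $\hat\beta_{h^*}$ is consistent as soon as $\mu^2/K^{1/3}\to\infty$.

### 4.2 A Feasible Procedure

The measure $h^*$ is unknown. I learn it on a vanishing fraction of the judges, following the sample-splitting approach to adaptation (Bickel, 1982). The search is confined to monotone measures, so a poor choice can cost power but not validity.

Fix finite partitions $\mathcal B_1,\mathcal B_2,\dots$ of the space of records, such that every cell contains only treated or only untreated records. Enumerate all triples $(J,R,Q)$ of the following kind. $J$ and $R$ are positive integers. $Q$ is a nonconstant polynomial with rational coefficients on the cube $[-R,R]^{\mathcal B_J}$, nondecreasing in the treated coordinates and nonincreasing in the untreated ones.

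Choose an integer $j$, and split the judges into two blocks of size $\lfloor K/(3j)\rfloor$ and a remainder.

1. Let $N$ be the vector of cell counts of $m$ records of a judge. On the first block, estimate its mean by $\hat N$. Estimate the standard deviation of the number treated by $\hat\omega$, set to one if the estimate is zero. Each of the first $j$ triples gives a monotone candidate: apply $Q$ to $(N-\hat N)/\hat\omega$, clipped to the cube, and rescale so that $Q$ has range $[0,1]$.

2. On the second block, discard candidates whose sample variance is below $1/j$. Among the rest, let $\hat h$ minimize the standard error
$$\widehat{\mathrm{se}}(h)=\Big\{\sum_k\hat T_k(\hat\beta_h)^2\Big\}^{1/2}\Big/\Big|\sum_{k,i}(X_{ki}-\bar X)h_{ki}\Big| .$$

3. On the remaining judges, compute $\hat\beta=\hat\beta_{\hat h}$ and invert $\mathrm{LM}_{\hat h}$. If no candidate survived, report the real line.

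Let $\bar P$ be the marginal law of a record, and write $dP_\lambda/d\bar P=1+\delta g_\lambda$. Let $g^J_\lambda$ be the average of $g_\lambda$ within cells of $\mathcal B_J$ under $\bar P$.

**Assumption 3.** With $\lambda$ ranging over the support of $G$, $|g_\lambda|\le C$ and

$$\inf_J\ \limsup_n\ \sup_\lambda\|g_\lambda-g_\lambda^J\|_{L^2(\bar P)}=0 .$$

This holds, with no smoothness, if records take finitely many values with probabilities bounded away from zero and some $\mathcal B_J$ separates them. It also covers continuous records whose scores can be approximated by binning. It excludes the singular example in Remark 2.

**Theorem 4.** *Let Assumption 1 hold, and let $j\to\infty$ with $j^4c/K\to0$.*

*(a) With limiting probability at least $1-\alpha$, the confidence set covers $\beta$ in Model C, and covers the convex average $\beta_{\hat h}$ in Model H. This holds at any instrument strength.*

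*(b) Suppose also that the designs belong to both models, Assumptions 2 and 3 hold, and $\Lambda/(j^2c)\to\infty$. Then*

$$\sqrt\Lambda\,(\hat\beta-\beta)/\sigma\to_dN(0,1),$$

*and the confidence set has endpoints $\hat\beta\pm z_{1-\alpha/2}\,\sigma\Lambda^{-1/2}(1+o_p(1))$. The corresponding one-sided tests attain the bound of Theorem 3(a).*

The sequence $j$ may grow arbitrarily slowly, so the strength condition can be made arbitrarily close to that of Theorem 3.

### 4.3 The Role of a Binary Treatment

Now let $X\in\{0,1,2\}$. The analog of Model H ranks the judges and requires each case's treatment to be nondecreasing in the judge's rank. A LATE is the Wald ratio between two types. Any upper confidence bound for a convex average of LATEs yields a valid test of the null that all LATEs are at least $\beta_0$.

**Proposition 1.** *For each $\tau>0$, there are designs with $X\in\{0,1,2\}$, $c=2$ and no treatment effect for any case, and values $\beta_0\downarrow0$, with two properties.*

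*(i) A test of $\beta_0$ that is valid in Model C has limiting power $\Phi(\tau-z_{1-\alpha})$.*

*(ii) Every valid test of the null that all LATEs are at least $\beta_0$ has limiting power at most $\Phi(\sqrt{5/8}\,\tau-z_{1-\alpha})$.*

The trade-off between efficiency and robustness is therefore real once the treatment takes three values.

## 5. Conclusion

With a binary treatment and many weak judges, the efficient instrument under constant effects is also a causal instrument under heterogeneity. Its strength $\Lambda$, rather than the concentration parameter, determines the attainable precision.

The results have limits. I assume equal caseloads that are small relative to the number of judges, bounded outcomes, and random assignment without controls. Efficiency requires the spread of leniency to vanish, although validity does not. Under heterogeneity, the estimand is a convex average whose weights generally differ from those of JIVE. The search in Section 4.2 establishes that adaptation is possible, and I have not studied its finite-sample behavior.

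## Appendix A. Main Proofs

### A.1 Proof of Theorem 1

(a) Hold the latent draws of the $m$ cases fixed. Raising $\lambda$ only replaces untreated records by treated ones, so $H(\lambda)=E[h_i\mid\lambda]$ is nondecreasing. Then $w_h(u)=\operatorname{Cov}(1\{u\le\lambda\},H(\lambda))\ge0$, because two nondecreasing functions of $\lambda$ have nonnegative covariance.

Given $\lambda$, the record $O_i$ is independent of $h_i$. The two formulas follow from

$$E[Y\mid\lambda]=E[Y(0)]+\int1\{u\le\lambda\}f(u)\,du,\qquad E[X\mid\lambda]=\int1\{u\le\lambda\}\,du .$$

(b) Take as dominating measure the sum of the laws of $O(1)$ and $O(0)$. All integrals over records below use this measure. The density of $P_\lambda$ is

$$p_\lambda(o)=\begin{cases}\Pr(v\le\lambda\mid O(1)=o),& o\text{ treated},\\ \Pr(v>\lambda\mid O(0)=o),& o\text{ untreated}.\end{cases}$$

It is nondecreasing in $\lambda$ in the first case and nonincreasing in the second. For $\epsilon>0$, put

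$$h_\epsilon(o_1,\dots,o_m)=\frac{\int\lambda\prod_l\{p_\lambda(o_l)+\epsilon\}\,dG}{\int\prod_l\{p_\lambda(o_l)+\epsilon\}\,dG}.$$

Reweighting a distribution by a nondecreasing function weakly raises its mean, and reweighting by a nonincreasing function weakly lowers it. Fix $o_2,\dots,o_m$ and compare with the mean that omits the first factor. Any treated $o_1$ gives a value at least this mean, and any untreated $o_1$ gives a value at most this mean. So $h_\epsilon$ is monotone.

It is also a bounded rational function of $\epsilon$, so it has a limit as $\epsilon\downarrow0$. The limit is monotone, lies in $[\lambda_-,\lambda_+]$, and equals the posterior mean wherever the marginal likelihood is positive. ∎

### A.2 Proof of Theorem 2

Center $h$ at its mean and write $\sigma_h^2=\operatorname{Var}(h_i)$. Define

$$A_i=(Y_i,X_i)'-E(Y_i,X_i)',\qquad T=\sum_iA_ih_i,\qquad \Omega=E[TT'].$$

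Let $\hat T_k$ be the version of $T$ for judge $k$ that uses sample means, and let $\hat\Omega=K^{-1}\sum_k\hat T_k\hat T_k'$. Then $T(b)=(1,-b)T$. Let $O'$ denote $m-1$ records of one judge.

**Lemma 1.** *Let Assumption 1(b) hold and $\kappa=\kappa(h)\le1$. For any linear combination $a_i=a(O_i)$ of the entries of $A_i$,*

$$E\Big[\Big(\sum_ia_ih_i\Big)^2\Big]=cE[a_1^2h_1^2]+cm\,E\Big[\Big(\int a(o)h(O',o)\,P_\theta(do)\Big)^2\Big].\tag{1}$$

*The eigenvalues of $\Omega$ lie in $[c\sigma_h^2/C,\ Cc^2\sigma_h^2]$, and $|\Omega^{-1/2}T|\le C\sqrt{K\kappa}$. Moreover, the errors*

$$\epsilon_1=K^{-1/2}\Omega^{-1/2}\sum_k(\hat T_k-T_k),\qquad \epsilon_2=\Omega^{-1/2}\hat\Omega\,\Omega^{-1/2}-I$$

*satisfy $E|\epsilon_1|+E\|\epsilon_2\|\le C\sqrt\kappa$.*

*Proof.* Let $O'=(O_3,\dots,O_c)$. Then

$$a_1h_1a_2h_2=\{a(O_1)h(O',O_1)\}\{a(O_2)h(O',O_2)\},$$

and the two factors are i.i.d. given $(\theta,O')$. This gives (1). The first term of (1) and Assumption 1(b) give the lower eigenvalue bound. The upper bound and the bound on $|\Omega^{-1/2}T|$ follow from $|T|\le C\sum_i|h_i|$.

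Next,

$$\hat T_k-T_k=-\bar A\sum_ih_{ki}-\bar h\sum_iA_{ki}+c\bar A\bar h,\qquad \sum_k(\hat T_k-T_k)=-n\bar A\bar h .$$

Independence across judges gives $E\bar h^2\le\sigma_h^2/K$, and $E[|\bar A|^2\mid\text{records of judge }k]\le C/K$. Hence

$$E|\epsilon_1|\le C\sqrt{c/K},\qquad E\,K^{-1}\sum_k|\Omega^{-1/2}(\hat T_k-T_k)|^2\le Cc/K,$$

and $c/K\le\kappa$. Finally,

$$E\Big\|K^{-1}\sum_k\Omega^{-1/2}T_kT_k'\Omega^{-1/2}-I\Big\|^2\le K^{-1}E|\Omega^{-1/2}T|^4\le C\kappa .$$

The Cauchy–Schwarz inequality then bounds $E\|\epsilon_2\|$. ∎

*Proof of Theorem 2.* (a) The variables $T_k(\beta_h)$ are i.i.d. with mean zero, and are bounded by $C\{\kappa K\Omega(\beta_h)\}^{1/2}$. The Lindeberg theorem and Lemma 1 give the result.

(b) Let $\Gamma=c\operatorname{Cov}(X_i,h_i)$. Lemma 1 gives $\Omega_{22}/(K\Gamma^2)\le Cc/\Lambda(h)\to0$. So the second entry of $\sum_k\hat T_k$ is $K\Gamma(1+o_p(1))$, and the numerator of $\mathrm{LM}_h(b)$ is $K\Gamma(1+o_p(1))(\hat\beta_h-b)$.

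The denominator equals $K\Gamma\,\mathrm{se}(h)(1+o_p(1))$ at $b=\beta_h$. It is Lipschitz in $b$ with constant $(K\hat\Omega_{22})^{1/2}=o_p(K\Gamma)$. All the claims follow from these facts and (a). ∎

### A.3 Proof of Theorem 3

Let $\tilde\lambda=\lambda-E\lambda$, $M=h^*-E\lambda$ and $V=E[M^2]=\Lambda/n$. Monotonicity of $p_\lambda$ gives $\mathrm{TV}(P_\lambda,P_{\lambda'})=|\lambda-\lambda'|$, where TV is total variation distance. It also shows that

$$\underline p=\min(p_{\lambda_-},p_{\lambda_+})\quad\text{satisfies}\quad \underline p\le p_\lambda\ \text{ on }[\lambda_-,\lambda_+],\qquad\int\underline p=1-\delta .$$

Let $\Pi$ be the posterior of $\lambda$ given $O'=(O_1,\dots,O_{m-1})$, and let $\Pi_o$ be the posterior after one further record $o$. The predictive densities are $q=\int p_\lambda\,d\Pi$ and $q_o=\int p_\lambda\,d\Pi_o$. Write $M(o)=M(O',o)$, and define

$$\Delta(o)=M(o)-E_\Pi\tilde\lambda,\qquad d=E[\Delta(O_m)^2],\qquad \zeta(o)=\int\frac{(q_o-q)^2}{\max(q_o,q)} .$$

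The next lemma is the key step. It shows that a single record has little influence on the posterior, relative to the total amount learned.

**Lemma 2.** *Under Assumption 2:*

*(a) $\min(\delta^2,m\delta^4)/C\le V\le m\delta^3$.*

*(b) $m\delta d+mE[M(O_m)^2\zeta(O_m)]=o(V)$.*

*Proof.* Let $d_l$ be the mean squared change in the posterior mean at the $l$th record. Then $V=\sum_{l\le m}d_l$ and $d=d_m$. Let $\iota_l=I(\lambda;O_l\mid O_1,\dots,O_{l-1})$ be the conditional mutual information.

*Step 1: information bounds.* The posterior mean changes by at most $\delta$ times the total variation between successive posteriors. Pinsker's inequality therefore gives $d_l\le\delta^2\iota_l/2$.

Conditional independence gives $\iota_l=I(\lambda;O_l)-I(O_l;O_1,\dots,O_{l-1})$, which is nonincreasing in $l$ by exchangeability. Also $\iota_1\le\log(1+\delta)$, because every $p_\lambda$ lies below $\max(p_{\lambda_-},p_{\lambda_+})$, whose integral is $1+\delta$. This proves the upper bound in (a). Predicting $\lambda$ linearly from the treated share gives $V\ge s^4/(s^2+1/(4m))$, which proves the lower bound.

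Now use a covering argument as in Yang and Barron (1999). Cover $[\lambda_-,\lambda_+]$ by $\lceil m\delta\rceil$ intervals of length at most $1/m$. On each interval, $p_\lambda$ lies below the larger of the two endpoint densities, an envelope with integral at most $1+1/m$. Mix the $m$-fold products of the normalized envelopes with equal weights. The density of $P_\lambda^m$ relative to this mixture is at most $\lceil m\delta\rceil(1+1/m)^m$. Mutual information is at most the average Kullback–Leibler divergence to any fixed distribution, so

$$m\iota_m\le I(\lambda;O_1,\dots,O_m)\le1+\log(1+m\delta).\tag{2}$$

*Step 2: the increments $d_l$ vary slowly.* For a prior $\pi$ on $[\lambda_-,\lambda_+]$, the variance of the posterior mean after one record is

$$D(\pi)=\sup_{|\varphi|\le\delta}\Big\{2\operatorname{Cov}_\pi\Big(\lambda,\int\varphi p_\lambda\Big)-E_\pi\int\varphi^2p_\lambda\Big\}.$$

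As functions of $\lambda$, the quantities $\lambda$, $\int\varphi p_\lambda$ and $\int\varphi^2p_\lambda$ vary by at most $\delta$, $2\delta^2$ and $\delta^3$. Hence $|D(\pi)-D(\pi')|\le C\delta^3\,\mathrm{TV}(\pi,\pi')$.

The expected total variation between successive posteriors equals the expected total variation between $P_\lambda$ and the predictive law, which is at most $\delta$. Since $d_l$ is the expectation of $D$ at the posterior after $l-1$ records, $|d_{l+1}-d_l|\le C\delta^4$. Summing the last $\lceil\sqrt m\rceil$ increments gives $V\ge\sqrt m\,d-Cm\delta^4$. With (a),

$$d\le CV/\sqrt m\qquad\text{if }m\delta^2\le1.\tag{3}$$

*Step 3: two bounds on $\zeta$.* The ratio $r=d\Pi_o/d\Pi$ is monotone in $\lambda$. So $q_o-q$ has one sign on treated records and the opposite sign on untreated records. Its integral over treated records is $\Delta(o)$. Therefore

$$\zeta(o)\le\int|q_o-q|=2|\Delta(o)|.$$

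Also $q_o-q=\int(p_\lambda-\underline p)(r-1)\,d\Pi$. By the Cauchy–Schwarz inequality,

$$(q_o-q)^2\le(q_o+q)\int(p_\lambda-\underline p)\frac{(r-1)^2}{r+1}\,d\Pi .$$

Divide by $\max(q_o,q)$ and integrate over records. This gives

$$\zeta(o)\le4\delta\int(\sqrt r-1)^2d\Pi\le4\delta\,\mathrm{KL}(\Pi_o\|\Pi),\qquad\text{so}\qquad E\zeta(O_m)\le4\delta\iota_m .$$

*Step 4: proof of (b).* By passing to subsequences, it suffices to treat two cases.

If $m\delta\to\infty$, the left side of (b) is at most $Cm\delta^3\iota_m$. By (2) and (a), its ratio to $V$ is at most

$$C\{1+\log(1+m\delta)\}\{\delta+1/(m\delta)\}.$$

This vanishes because $\delta\log c\to0$.

If $m\delta$ is bounded, use $|M|\le\delta$, $\zeta\le2|\Delta|$ and $d\le V$. The left side of (b) is at most $3m\delta\sqrt{Vd}$. By (3), its ratio to $V$ is at most $Cm^{3/4}\delta\to0$. ∎

Now let the design belong to both models, and put $e=Y-\beta X-E[Y-\beta X]$. Since $\beta$ is a LATE, $e$ is bounded. For $\lambda$ in the support of $G$,

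$$\int ep_\lambda=0,\qquad\int e^2p_\lambda=\sigma^2+O(\delta).$$

Averaging the first identity over $\Pi$ gives

$$\int e\Delta q=\operatorname{Cov}_\Pi\Big(\lambda,\int ep_\lambda\Big)=0.\tag{4}$$

**Proof of Theorem 3(b).** By (4), $\int eMp_\lambda=\int e\Delta(p_\lambda-q)$. Its square is at most $C\delta\int\Delta^2(p_\lambda+q)$. Since $E[p_\lambda\mid O']=q$, Lemma 2(b) gives

$$mE\Big[\Big(\int eMp_\lambda\Big)^2\Big]\le Cm\delta d=o(V).\tag{5}$$

By (1), $\Omega(\beta)\sim c\sigma^2V$. As $\operatorname{Cov}(X_i,h_i^*)=V$, we obtain $\mathrm{se}(h^*)^2\sim\sigma^2/\Lambda$.

Finally, $K\delta^2\ge KV=\Lambda/c\to\infty$, so Lemma 2(a) gives

$$\kappa(h^*)\le\frac{c\delta^2}{KV}\le C\Big(\frac cK+\frac1{K\delta^2}\Big)\to0.\tag{6}$$

Theorem 2 applies. ∎

**A least favorable family.** Let $e_0=\int e\underline p/(1-\delta)=O(\delta)$ and $\nu=(e-e_0)\underline p$. Then

$$\int\nu=0,\qquad|\nu|\le C\underline p,\qquad\sigma_0^2:=\int e\nu=\int(e-e_0)^2\underline p=\sigma^2+O(\delta).$$

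Let $\rho_0$ be the integral of $\nu$ over treated records. Keep $G$ fixed, and define

$$p^t_\lambda=p_\lambda+t\tilde\lambda\nu .$$

For bounded $t$, this is eventually a density, and $p_\lambda^t/p_\lambda\to1$ uniformly. So Assumption 1 continues to hold. Under $p^t_\lambda$, the mean of $e$ is $t\tilde\lambda\sigma_0^2$ and the mean of $X$ is $E\lambda+\tilde\lambda(1+t\rho_0)$. The perturbed design therefore belongs to Model C, with effect

$$\beta_t=\beta+t\sigma_0^2/(1+t\rho_0).\tag{7}$$

Let $\psi_\lambda=\nu/p_\lambda$, which is bounded and has mean zero under $P_\lambda$. With expectations under the original design, the likelihood ratio of one judge is

$$L=E\Big[\prod_i\{1+t\tilde\lambda\psi_\lambda(O_i)\}\,\Big|\,O_1,\dots,O_c\Big]=1+tS+U .$$

Here $S=\sum_iS_i$ with $S_i=E[\tilde\lambda\psi_\lambda(O_i)\mid O_1,\dots,O_c]$, and $U$ collects the terms of order two and higher in $t$. Both $S$ and $U$ have mean zero, and $|S|\le Cc\delta$. Products of the $\psi_\lambda(O_i)$ over distinct sets of cases are orthogonal given $\lambda$. So Jensen's inequality gives

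$$E[U^2]\le Cc^2t^4\delta^4\qquad\text{whenever }ct^2\delta^2\le C.\tag{8}$$

**Lemma 3.** $E[S^2]\le c\sigma^2V(1+o(1))$.

*Proof.* Let $O'$ be the records other than the first two, and write $O_1=o$ and $O_2=o'$. Bayes' rule gives

$$S_1=M(o')\,\nu(o)/q_{o'}(o).$$

Since $q_{o'}\ge\underline p$, we have $E[S_1^2]\le V\sigma_0^2$.

For the cross term, work on $\{\underline p>0\}$, outside of which $\nu$ vanishes. Let $r(o,o')=q_o(o')/q(o')$, which is symmetric in its arguments. Then

$$E[S_1S_2\mid O']=\iint\frac{M(o)\nu(o)\,M(o')\nu(o')}{r(o,o')},\qquad\frac1r=1-(r-1)+\frac{(r-1)^2}r .$$

I bound the three resulting terms in turn.

The first is $(\int M\nu)^2=(\int\Delta\nu)^2$. By (4) and $\int\Delta q=0$,

$$\int\Delta\nu=-\int\Delta(e-e_0)(q-\underline p).$$

Its square is at most $C\delta\int\Delta^2q$.

For the second, note that $r-1=\operatorname{Cov}_\Pi\{p_\lambda(o)/q(o),\,p_\lambda(o')/q(o')\}$. The term therefore equals $-\operatorname{Var}_\Pi(\int M\nu p_\lambda/q)\le0$.

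For the third, use symmetry, $2|M(o)M(o')|\le M(o)^2+M(o')^2$, and $\underline p\le\min(q_o,q)$. The term is at most

$$C\iint M(o)^2\underline p(o)\,\underline p(o')\frac{\{q_o(o')-q(o')\}^2}{q_o(o')q(o')}\le C\int M^2\zeta q .$$

Thus $mE[S_1S_2]\le C\{m\delta d+mE[M(O_m)^2\zeta(O_m)]\}=o(V)$ by Lemma 2(b). The lemma follows from $E[S^2]=cE[S_1^2]+cmE[S_1S_2]$. ∎

I use the following standard fact. Suppose the judge-level likelihood ratios are $L_k=1+a_k+b_k$, where $a_k$ and $b_k$ have mean zero, $\sup|a_k|\to0$, $KE[a_k^2]\to\tau_1^2$ and $KE[b_k^2]\to0$. A Taylor expansion gives $\sum_k\log L_k\to_dN(-\tau_1^2/2,\tau_1^2)$. Le Cam's lemmas and the Neyman–Pearson lemma (van der Vaart, 1998, Chapters 6 and 15) then imply:

> **(LC)** A test with limiting level $\alpha$ under the perturbed design has limiting power at most $\Phi(\tau_1-z_{1-\alpha})$ under the original design.

**Proof of Theorem 3(a).** Choose $t$ so that $\beta_t=\beta_0$. By (7), $t\sim\tau/(\sigma\sqrt\Lambda)$. Lemma 3 gives $\limsup Kt^2E[S^2]\le\tau^2$. By (6),

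$$t^2S^2\le Cc^2\delta^2/\Lambda=Cc\delta^2/(KV)\to0 .$$

By (8) and Lemma 2(a),

$$KE[U^2]\le\frac{Cc\delta^4}{V\Lambda}\le\frac{C(1+c\delta^2)}\Lambda\to0 .$$

Apply (LC) along subsequences, with $\tau_1\le|\tau|$. ∎

**Proof of Theorem 3(c).** If $\Lambda$ is bounded, Lemma 2(a) implies $c\delta^2\to0$ and $Kc^2\delta^4\le C$. Fix a small $t>0$. By Lemma 3 and (8), $KE[(L-1)^2]$ is bounded. So the likelihood ratio of the whole sample has a bounded second moment, which implies contiguity. By (7), $\beta_t-\beta$ is bounded away from zero. ∎

**The condition in Remark 1.** Suppose $|p_{\lambda'}-p_\lambda|\ge|\lambda'-\lambda|\,\underline p/C$ for all $\lambda,\lambda'\in[\lambda_-,\lambda_+]$. For small $t$, $p^t_\lambda$ is then nondecreasing in $\lambda$ on treated records and nonincreasing on untreated ones.

Index these laws by their treatment probability $u$. Take the treated part as $\Pr(v\le u,\,O(1)\in\cdot)$ and the untreated part as $\Pr(v>u,\,O(0)\in\cdot)$, and extend them monotonically to all $u\in[0,1]$. This represents the perturbed design in Model H.

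### A.4 Proof of Theorem 4

Condition on the first block, so that the candidates are nonrandom. Let $K_1=\lfloor K/(3j)\rfloor$.

**Proof of (a).** By Chebyshev's inequality, all $j$ sample variances are within $1/(2j)$ of their population values, except with probability at most $Cj^4/K\to0$. On this event, every surviving candidate has $\operatorname{Var}(h_i)\ge1/(2j)$. So on the final block $\kappa(\hat h)\le Cjc/K\to0$. Apply Theorem 2(a) conditionally on the first two blocks. Theorem 1(a) gives convexity in Model H. ∎

**Proof of (b).** Throughout, $\mathrm{se}(h)$ is computed with $K$ judges.

*Step 1: selection is accurate.* Consider a candidate with variance at least $1/(2j)$. On the second block, define

$$x=K_1^{-1/2}\Omega^{-1/2}\sum_k\hat T_k,\qquad x_0=K_1^{1/2}\Omega^{-1/2}E[T],\qquad \Xi(x)=\frac{\{(0,1)\Omega^{1/2}x\}^2}{|x|\sqrt{\det\Omega}},$$

with $\Xi(0)=0$. Direct calculation gives

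$$1/\widehat{\mathrm{se}}(h)=\Xi(x)\{1+O(\|\epsilon_2\|)\},\qquad\sqrt{K_1/K}\,/\,\mathrm{se}(h)=\Xi(x_0).$$

By Lemma 1, $\Xi$ is Lipschitz with constant $3\Omega_{22}/\sqrt{\det\Omega}\le C\sqrt c$.

On this block $\kappa\le Cj^2c/K$. So the errors $\epsilon_1,\epsilon_2$, summed over candidates, have expectation at most $Cj^2\sqrt{c/K}\to0$. Apart from $\epsilon_1$, the vector $x-x_0$ has second moment at most two. Hence $\max|x-x_0|=O_p(\sqrt j)$. Uniformly over these candidates,

$$\sqrt{K/K_1}\,/\,\widehat{\mathrm{se}}(h)=(1+o_p(1))/\mathrm{se}(h)+O_p(j\sqrt c),$$

and the last term is $o_p(\sqrt\Lambda)$.

By (1), every $h$ satisfies $\mathrm{se}(h)^2\ge(\sigma^2-C\delta)/\Lambda(h)$, and $\Lambda(h)\le\Lambda$. It therefore suffices to prove the following claim.

> For each $\epsilon>0$, with probability tending to one, some surviving candidate has $\mathrm{se}(h)\le(1+\epsilon)\sigma/\sqrt\Lambda$.

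Given the claim, $\mathrm{se}(\hat h)\sqrt\Lambda/\sigma\to_p1$ and $\Lambda(\hat h)/\Lambda\to_p1$. Theorem 2(b), applied conditionally to the final block of $K(1-o(1))$ judges, then finishes the proof. It is enough to verify the claim along a further subsequence of any given subsequence.

*Step 2: a seminorm.* For a symmetric function $\eta$ of $m$ records, let

$$\|\eta\|_*^2=\operatorname{Var}(\eta)+mE\Big[\Big(\int e(o)\eta(O',o)p_\lambda(o)\Big)^2\Big].$$

By (1), $\Omega(\beta)^{1/2}$ is a seminorm in $h$ and is at most $C\sqrt c\,\|h\|_*$. Also $\operatorname{Cov}(X_i,h_i)=\operatorname{Cov}(M,h_i)$. So if $\|ah-M\|_*^2\le\epsilon V$ for some $a>0$ and small $\epsilon$, then

$$\mathrm{se}(h)\le(1+C\sqrt\epsilon+o(1))\,\sigma/\sqrt\Lambda .$$

*Step 3: a smooth approximation to $M$.* Let $\omega^2$ be the variance of the number treated among $m$ cases. It is of order $m+m^2\delta^2$. Let $Z=(N-EN)/\omega$, whose coordinates have bounded fourth moments. I construct $h^\circ$ with

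$$\|h^\circ-M\|_*^2\le(C\epsilon+o(1))V,\qquad h^\circ=\text{constant}+\sqrt V\,\Psi_n(Z).$$

Here $\Psi_n(0)=0$, and $\Psi_n$ has the coordinatewise monotonicity required of $Q$. Its first and second partial derivatives are bounded by $C$. The constant $C$ does not depend on $\epsilon$.

If $m\delta^2\to\infty$, let $h^\circ$ be the treated share. Then $\operatorname{Var}(h^\circ-M)\le E(h^\circ-\lambda)^2\le1/m$. One record changes $h^\circ$ by at most $1/m$. With (5), $\|h^\circ-M\|_*^2\le C/m+o(V)=o(V)$. The function $\Psi_n$ is linear with bounded slope.

If $m\delta^2$ is bounded, then $V\ge m\delta^4/C$. Take $\epsilon\le1/2$, and choose $J$ so that eventually $\sup_\lambda\|g_\lambda-g^J_\lambda\|\le\epsilon$. Let $h^\circ$ be the posterior mean of $\tilde\lambda$ given the cell counts:

$$h^\circ(N)=\frac{\int\tilde\lambda\prod_B(1+\delta g^J_\lambda(B))^{N_B}\,dG}{\int\prod_B(1+\delta g^J_\lambda(B))^{N_B}\,dG},$$

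with $g^J_\lambda=0$ on cells of probability zero. This formula is defined for all real $N$. Its first partial derivatives are covariances of $\lambda$ with $\log(1+\delta g^J_\lambda(B))$, so they have the required signs and are $O(\delta^2)$. Its second partial derivatives are third cumulants, which are $O(\delta^3)$. Rescaling gives the stated bounds on $\Psi_n$.

To compare $h^\circ$ with $M$, let $\ell_\lambda=\prod_{l\le m}(1+\delta g_\lambda(O_l))$. Define $\ell^J_\lambda$ in the same way from $g^J_\lambda$, and let $\bar\ell=\int\ell_\lambda\,dG$. Write $\bar E$ for expectation under $\bar P^m$. Then

$$(M-h^\circ)\bar\ell=\int(\tilde\lambda-h^\circ)(\ell_\lambda-\ell_\lambda^J)\,dG,$$

$$\bar E(\ell_\lambda-\ell^J_\lambda)^2=(1+\delta^2\|g_\lambda\|^2)^m-(1+\delta^2\|g^J_\lambda\|^2)^m\le Cm\delta^2\epsilon^2 .$$

Chebyshev's inequality gives $\bar P^m(\bar\ell<1/2)\le Cm\delta^2$. Splitting according to whether $\bar\ell\ge\epsilon$,

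$$E(M-h^\circ)^2=\bar E[(M-h^\circ)^2\bar\ell]\le\epsilon^{-1}Cm\delta^4\epsilon^2+\delta^2\epsilon\,Cm\delta^2\le C\epsilon V .$$

For the second part of the seminorm, note that adding the record $o$ changes the binned posterior mean by $\delta\operatorname{Cov}(\lambda,g^J_\lambda(o))+O(\delta^3)$. The covariance is taken under the binned posterior given $O'$. Since $\int eg_\lambda\,d\bar P=0$, we have $|\int eg^J_\lambda\,d\bar P|\le C\epsilon$. Hence

$$\Big|\int e\,h^\circ p_\lambda\Big|\le C\delta^2(\epsilon+\delta).$$

With (5), this gives the required bound on $\|h^\circ-M\|_*^2$.

*Step 4: approximation by a candidate.* By the Arzelà–Ascoli theorem, along a further subsequence $\Psi_n$ converges in $C^1$ on compact sets to some $\Psi$. Fix a large $R$. Add to $\Psi$ a small linear function that makes the monotonicity strict, and approximate the sum by a polynomial. This gives an admissible $Q$ within $\epsilon$ of $\Psi$ in $C^1$ on the cube. The triple $(J,R,Q)$ is eventually among the first $j$.

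The fourth-moment bound on $Z$ gives $(\hat N-EN)/\omega\to_p0$ and $\hat\omega/\omega\to_p1$. Let $\eta$ be the candidate before rescaling, minus $\Psi_n(Z)$. With probability tending to one over the first block, the following bounds hold.

- Where $|Z|_\infty\le R/2$, we have $|\eta|\le2\epsilon$, and replacing one record changes $\eta$ by at most $C\epsilon/\omega$.
- Everywhere, $|\eta|\le C_J(1+|Z|)$, and replacing one record changes $\eta$ by at most $C/\omega$.

Since $\int ep_\lambda=0$ and $m\le C\omega^2$, it follows that $\|\eta\|_*^2\le C\epsilon^2+C_J/R^2$. Take $R$ large enough that this is at most $C\epsilon$.

Then $\sqrt V$ times the candidate is within $C\sqrt{\epsilon V}$ of $M$ in $\|\cdot\|_*$. In particular, for small $\epsilon$ its variance is bounded away from zero, so it survives the screen. Step 2 now proves the claim. ∎

### A.5 Proof of Proposition 1

Let $(X,Y)$ take the values $(0,0),(1,0),(1,1),(2,1)$, with baseline probabilities $\bar P=(3,1,1,3)/8$. On these four points, define

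$$g=(-1,3,-3,1)/\sqrt3,\qquad y=(-1,-1,1,1),\qquad a=(\sqrt3\,y-g)/2 .$$

In $L^2(\bar P)$, the functions $g$ and $y$ are orthonormal with mean zero, and $a$ has norm one. Also $X=1+(\sqrt3g+3y)/4$ and $Y=(1+y)/2$.

The signed measure $g\bar P$ is proportional to $(-1,1,-1,1)$. It moves cases up one treatment level and leaves their outcomes unchanged. The measure $a\bar P$ is proportional to $(-1,-1,1,1)$. It moves cases up one level and raises their outcomes by one.

Consider a finite chain of types close to $\bar P$ whose successive differences are nonnegative combinations of $g\bar P$ and $a\bar P$. Such a chain satisfies the monotone model: assign each move to a separate set of cases, and define their potential outcomes accordingly.

Let the true types have densities $1\pm sg$ relative to $\bar P$, with equal probability. Take $s\to0$ and $Ks^4\to\infty$. No case has a treatment effect. Put

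$$t=\tau/(s^2\sqrt{2K}),\qquad\beta_0=2t/(\sqrt3+3t).$$

(i) Let $h$ be the other case's value of $X-3Y/2$, which is an increasing affine function of $g$. The proof of Theorem 2 uses only that $X$ is bounded, so the resulting test is valid in Model C. For $h=g$, we have $\operatorname{Cov}(X_i,h_i)=\sqrt3s^2/4$, and (1) gives $\Omega(0)\to1/2$. So $\beta_0/\mathrm{se}(h)\to\tau$, and Theorem 2(b) gives the stated power.

(ii) Let $g_t=g+ty$, which is a nonnegative combination of $g$ and $a$. Let $R=s^{-1/2}$ and $\pi=\sqrt3\,t/(2R^2)$. Let the random function $\xi$ equal $g_t+Ra$ with probability $\pi$, and $\pm g_t$ with probability $(1-\pi)/2$ each. Give each judge the density $1+s(\xi-E\xi)$.

The three types form a monotone chain. The LATEs between successive types are $\beta_0$ and $1$, so this design satisfies the null.

Relative to $\bar P^2$, a judge's two records have density $1+s^2g\otimes g$ in the true design. In the null design, their density is

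$$1+s^2\operatorname{Cov}(\xi)=1+s^2g\otimes g+s^2t\Big(g\otimes y+y\otimes g+\tfrac{\sqrt3}2\,a\otimes a+o(1)\Big).$$

Since $\langle a,g\rangle=-1/2$ and $\langle a,y\rangle=\sqrt3/2$, the squared norm of the term in parentheses tends to $2-\frac32+\frac34=\frac54$. The judge-level likelihood ratio therefore satisfies $\sup|L-1|\to0$ and $KE[(L-1)^2]\to5\tau^2/8$. Apply (LC). ∎
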